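\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Quantum Shift of the Vortex-Unbinding Temperature\\
in Double-Layered Josephson Junction Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Josephson junction arrays coupled by interlayer capacitances are studied in the case where one layer is quasi-classical and the other is arbitrary. We determine rigorously the leading quantum shift of the Berezinskii-Kosterlitz-Thouless temperature for vortices. The remainder is controlled uniformly in the ratios of all capacitances and in the Josephson energy of the other layer. The shift is given by a Matsubara sum over an effective capacitance. It interpolates between the previously proposed value for an insulating partner and the value for a grounded plane. The lower bound on the transition temperature follows from correlation inequalities. The matching upper bound uses, in addition, a recent theorem on the correlation length of the classical XY model. The result is new also for a single array.
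\end{abstract}

\maketitle

Two-dimensional (2D) arrays of small Josephson junctions allow one to study thermal and quantum fluctuations together (for a review see Ref.~\cite{FZ}). Without charging effects the array is the classical XY model, and its vortices unbind at the Berezinskii-Kosterlitz-Thouless (BKT) temperature $T_{J0}$ \cite{BKT}. The existence of this transition was proved in Ref.~\cite{FS}, and again in Refs.~\cite{vEL,AHPS}. Jos\'e found from a quasi-classical expansion that a small charging energy lowers the transition temperature \cite{Jose1}. Blanter and Sch\"on \cite{BS} extended this calculation to two capacitively coupled arrays (see also Ref.~\cite{BFS}). They set the Josephson energy of one layer to zero, discarded the winding numbers in the other, and kept the first cumulant. Later work includes a variational treatment of two quasi-classical layers \cite{Jose2}, self-consistent harmonic approximations for a single layer \cite{Cuccoli}, and Monte Carlo studies \cite{RJ}.

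These calculations do not bound the effect of the discarded terms on the critical point. Such terms are nonlocal and have no definite sign, and a small error per site does not by itself imply a small error at long distances. The closest rigorous result known to us is due to Pei \cite{Pei}. It is a one-sided bound on the shift caused by independent random couplings in the classical model.

Below we obtain the leading quantum shift from both sides, without any of these approximations. In particular, the Josephson energy of the partner layer is arbitrary, so that this layer may be insulating, superconducting or critical.

We consider two square arrays $\mu=1,2$ on an $L\times L$ torus, and put $\hbar=k_B=1$, $\beta=1/T$. The phases obey $\phi_{i\mu}(\beta)=\phi_{i\mu}(0)+2\pi m_{i\mu}$, and all winding numbers $m_{i\mu}$ are summed over. The action is that of Ref.~\cite{BS},
\begin{equation}\label{action}
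S=\int_0^\beta d\tau\Big\{\frac{\dot\phi\cdot\hat C\dot\phi}{8e^2}
+\sum_\mu E_{J\mu}\sum_{\langle ij\rangle}[1-\cos(\phi_{i\mu}-\phi_{j\mu})]\Big\},
\end{equation}
with the capacitance matrix defined by
$$u\cdot\hat Cu=\sum_\mu\Big[C_{0\mu}\sum_iu_{i\mu}^2+C_\mu\sum_{\langle ij\rangle}(u_{i\mu}-u_{j\mu})^2\Big]+C_x\sum_i(u_{i1}-u_{i2})^2 .$$
We take $C_{0\mu}>0$. All estimates are uniform in $C_{0\mu}$, so they also cover the limit $C_{0\mu}\to0$ taken at fixed $L$. The order in layer 2 is measured by the equal-time correlation function $G(x)=\langle\cos(\phi_{x2}-\phi_{02})\rangle$. We define $T_J$ as the supremum of the temperatures at which $\limsup_{L\to\infty}G(x)$ fails to decay exponentially.

Let ${\rm ser}(C,C')=CC'/(C+C')$ denote the series capacitance. Our only small parameter is
$$\lambda=\frac{e^2}{C_*T},\qquad C_*=C_2+C_{02}+{\rm ser}(C_x,C_1+C_{01}).$$
With $\Delta=4-2\cos k_x-2\cos k_y$ we introduce
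\begin{gather}
\Lambda_l({\bf k})=C_{02}+C_2\Delta+{\rm ser}\Big(C_x,\;C_{01}+\Big[C_1+\frac{e^2E_{J1}}{(\pi lT)^2}\Big]\Delta\Big),\label{Lambda}\\
\Theta(T)=\frac{e^2}{2\pi^2}\sum_{l=1}^\infty\frac1{l^2}\int_{[-\pi,\pi]^2}\frac{d^2k}{(2\pi)^2}\frac{\Delta}{\Lambda_l({\bf k})},\qquad \sigma^2=\frac{2\Theta}{T}.\label{Theta}
\end{gather}
Since $\Delta\le8$, one has $\Lambda_l\ge C_*\Delta/8$, and hence $\sigma^2=O(\lambda)$. We will show that
\begin{equation}\label{main}
T_J=T_{J0}-\Theta(T_{J0})+O\Big(\frac{e^2}{C_*}\,|\ln\lambda|^{-1/4}\Big)
\end{equation}
when $\lambda$, evaluated at $T_{J0}$, is small. Here and below the constants in $O(\cdot)$ are absolute.

Three facts about the classical XY model are taken from the literature. Let $G_K(x)$ be its infinite-volume correlation function with free boundary conditions at the coupling $K$. Distances are measured in the maximum norm.

(I) There is $K_c\in(0,\infty)$ such that $G_K$ decays exponentially for $K<K_c$, while $G_K(x)\ge1/(8|x|)$ for $K\ge K_c$ \cite{vEL}. Thus $T_{J0}=E_{J2}/K_c$.

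(II) For arbitrary non-negative couplings, and a box which contains $x$ but not $x'$, the correlation $\langle x,x'\rangle$ of two spins obeys the Lieb-Rivasseau inequality \cite{LR}
$$\langle x,x'\rangle\le\sum_{w\in\partial\,{\rm box}}\langle x,w\rangle_{\rm box}\,\langle w,x'\rangle .$$
The first factor refers to the isolated box.

(III) Let $\xi(K)$ be the correlation length along an axis. Then $\sqrt{K_c-K}\,\ln\xi(K)$ tends to a finite positive limit as $K\uparrow K_c$ (Theorem 1.1 of the preprint \cite{OAI}).

The lower bound on $T_J$ in Eq.~(\ref{main}) needs only (I). The upper bound rests also on (II) and (III). In place of (III), any estimate $\ln\xi=O((K_c-K)^{-\gamma})$ with $\gamma<2/3$ would suffice.

First we collect some correlation inequalities, which allow us to cut the system into cells. Then we estimate the quantum fluctuations in one cell, and show how a cell can be replaced by classical junctions. Finally we average over the positions of the cuts, locate the transition, and discuss limiting cases.

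\subsection*{Correlation inequalities}

We separate the time average $\theta$ of each path,
$$\phi(\tau)=\theta+\eta(\tau),\qquad \eta(\tau)=2\pi m(\tau/\beta-1/2)+f(\tau).$$
Here $\theta$ is an angle and $f$ is periodic with zero mean. A bar will denote the time average, so that $\bar\eta=0$. The charging part of the action is $Q/2$, where
$$Q(m,f)=\frac1{4e^2}\Big[\frac{4\pi^2}{\beta}\,m\cdot\hat Cm+\int_0^\beta d\tau\,\dot f\cdot\hat C\dot f\Big].$$
We keep a large finite number of Matsubara modes of $f$, enough to change $\sigma^2$ by less than $\lambda^2$. All estimates are uniform in this cut-off, which is removed at fixed $L$.

Let $X$ denote a real linear form in $m$ and $f$. Let $\Phi,\Psi$ denote such forms plus integer combinations of the angles $\theta$. We call a weight {\em ferromagnetic} if it equals
$$\exp\Big\{-Q/2+\int J(d\Phi)\cos\Phi\Big\},$$
with a positive definite form $Q$ and a finite positive measure $J$. The weight defined by Eq.~(\ref{action}) is of this kind.

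Following Ginibre \cite{Ginibre}, we take two copies of the system and write their variables as $\alpha-\gamma$ and $\alpha+\gamma$. For the angles this substitution preserves the uniform measure. For the winding numbers, the corresponding components of $\alpha$ and $\gamma$ are both integer or both half-integer. The joint weight becomes
\begin{equation}\label{double}
e^{-Q(\alpha)}e^{-Q(\gamma)}\exp\Big\{2\int J(d\Phi)\cos\Phi(\alpha)\cos\Phi(\gamma)\Big\}.
\end{equation}
Expanding the last exponential and summing over the parity classes, we see that $(h,h')=\langle h(\alpha)h'(\gamma)^*\rangle$ is a positive semidefinite form. Consequently
\begin{equation}\label{gin}
\langle\cos\Phi\rangle=(e^{i\Phi},e^{i\Phi})\ge0,\qquad
\langle\cos\Phi;\cos\Psi\rangle=2(\sin\Phi\sin\Psi,\sin\Phi\sin\Psi)\ge0,
\end{equation}
where the semicolon denotes a covariance. The choice $\Psi=tX$ with $t\to0$ gives $\langle\cos\Phi;X^2\rangle\le0$.

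Hence every $\langle\cos\Phi\rangle$ increases, and every $\langle X^2\rangle$ decreases, when $J$ is increased or a positive form is added to $Q$. In the limit the same is true for {\em pinning}, that is, for imposing $X=0$ or $\Phi=0$ modulo $2\pi$. We refer to these statements as monotonicity. Versions for lattice Gaussians and for quantum rotors are found in Refs.~\cite{RSD,AHPS,Miyao}.

We need three further inequalities. First, let $J=J_0+tJ_1$ with $J_0,J_1\ge0$, and let $Z(t)$ be the partition function. By Eqs.~(\ref{double}) and (\ref{gin}),
\begin{equation}\label{conv}
Z(t)^2\,\partial_t\langle\cos\Phi\rangle\quad\text{is non-decreasing for }t\ge0,
\end{equation}
since it is a power series with non-negative coefficients. This is a form of the convexity used by Pei \cite{Pei}.

Second, $\langle\cos\Phi\rangle\langle\cos\Psi\rangle=(e^{i(\Phi+\Psi)},e^{i(\Phi-\Psi)})$. The Schwarz inequality and $\langle\cos(\Phi-\Psi)\rangle\le1$ give the first of the bounds
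\begin{equation}\label{rsd}
\langle\cos(\Phi+\Psi)\rangle\ge\langle\cos\Phi\rangle^2\langle\cos\Psi\rangle^2,\qquad
\langle\cos X\rangle\ge e^{-\langle X^2\rangle/2}.
\end{equation}
The second follows by iterating $\langle\cos X\rangle\ge\langle\cos(X/2)\rangle^4$. For lattice Gaussians these bounds are due to Regev and Stephens-Davidowitz \cite{RSD}.

Third, let $V(X)=X\cdot Q^{-1}X$. Then, as in Ref.~\cite{FP},
\begin{equation}\label{gauss}
\langle e^X\rangle\le e^{V(X)/2}.
\end{equation}
Indeed, completing the square produces this factor times the ratio of the partition functions with a shifted and with a centered Gaussian. After expansion in $J$ and Poisson summation over $m$, the denominator is a sum of non-negative terms. The numerator is the same sum with phase factors, so the ratio is at most one. Eq.~(\ref{gauss}) implies $\langle X^2\rangle\le V$ and $\langle X^4\rangle=O(V^2)$. If $X$ is integer-valued and $V\le1$, it also gives $\langle X^2\rangle=O(e^{-1/2V})$.

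Now we distribute the action over the plaquettes. A plaquette carries one half of the capacitance and Josephson energy of each of its sides, in both layers. It also carries one quarter of $C_{0\mu}$ and $C_x$ at each corner. A {\em bond} is a side of a given plaquette, so every junction consists of two bonds. The letter $b$ labels bonds in layer 2, the letter $a$ bonds in layer 1, and $u_b$, $u_a$ are the differences of $u$ along them. If $a$ and $b$ are the same side, the share $\hat C_\Box$ of the plaquette obeys
\begin{equation}\label{plaq}
8\,u\cdot\hat C_\Box u\ge(C_1+C_{01})u_a^2+(C_2+C_{02})u_b^2+C_x(u_a-u_b)^2\ge C_*u_b^2 .
\end{equation}
Thus $V(m_b)$, $V(f_b(\tau))$ and $V(\eta_b(\tau))$ are $O(\lambda)$ in any system which contains the plaquette of $b$.

Eq.~(\ref{plaq}) also bounds $V(\eta_{x2}(0)-\eta_{02}(0))$ by $O(\lambda)$ times the resistance between $0$ and $x$ in the square lattice, which is $O(\ln(2+|x|))$. For the function $g(x)=\langle\cos(\theta_{x2}-\theta_{02})\rangle$, Eq.~(\ref{rsd}) therefore yields
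\begin{equation}\label{Gg}
G\ge g^2\,(2+|x|)^{-O(\lambda)},\qquad g\ge G^2\,(2+|x|)^{-O(\lambda)} .
\end{equation}
Hence it is enough to study $g$.

Let the plaquettes be partitioned into sets, called {\em cells}. We decouple the cells in two ways, in the spirit of Dirichlet-Neumann bracketing \cite{GRS}. For {\em free} cells, each cell receives its own copies of all variables except the angles $\theta_{i2}$. The original system is recovered by pinning the copies to each other. For {\em pinned} cells, we set $\eta_{i1}=\eta_{i2}=0$ and $\theta_{i1}=0$ at all boundary sites of the cells. In both cases the cells communicate only through $\theta_{i2}$, and by monotonicity
\begin{equation}\label{bracket}
g_{\rm free}\le g\le g_{\rm pinned}.
\end{equation}

\subsection*{Quantum fluctuations in a cell}

In this section we consider one cell with $E_{J2}=0$, and write $v_b=\langle\overline{\eta_b^2}\rangle$. Always $v_b=O(\lambda)$. Suppose that the cell contains the square of plaquettes of radius $r$ around the plaquette of $b$, with $1\le r\le|\ln\lambda|$. We will show that, for every $E_{J1}$,
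\begin{equation}\label{var}
v_b\le\sigma^2+O(\lambda/r)\ \ \text{(free cell)},\qquad
v_b\ge\sigma^2-O(\lambda/r)\ \ \text{(pinned cell)}.
\end{equation}
By monotonicity we may assume that the cell is this square.

We begin with the harmonic problem, in which the Josephson energy of a bond in layer 1 is replaced by $E_{J1}f_a^2/4$. Let ${\cal G}$ be the resulting Gaussian covariance of $f$. Let $h^{\rm free}_r$ and $h^{\rm pin}_r$ be the corresponding values of $\langle\overline{f_b^2}\rangle$. In the infinite lattice, Fourier transformation and elimination of layer 1 give the value
$$T\sum_{l\ne0}\frac{4e^2}{\omega_l^2}\int\frac{d^2k}{(2\pi)^2}\frac{\Delta}{2\Lambda_{|l|}}=\sigma^2,\qquad\omega_l=2\pi lT.$$
Monotonicity gives $h^{\rm pin}_r\le\sigma^2\le h^{\rm free}_r$.

To bound the gap, take a square $U$ of $(r+1)^2$ plaquettes. It lies within the distance $r$ of each of its plaquettes. Therefore, for every bond of $U$, the difference between the free and the pinned variance in $U$ is at least $h^{\rm free}_r-h^{\rm pin}_r$. At each frequency the two covariances in $U$ differ by ${\cal G}^{1/2}\Pi{\cal G}^{1/2}$, where ${\cal G}$ is the free covariance and $\Pi$ is a projection of rank $8(r+1)$. By Eq.~(\ref{plaq}), the form $\sum_bu_b^2$ is at most $O(e^2/C_*\omega_l^2)$ times ${\cal G}^{-1}$. The sum of the differences over all $4(r+1)^2$ bonds is a trace, and is thus at most $T\sum_{l\neq0}O(re^2/C_*\omega_l^2)=O(r\lambda)$. We obtain
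\begin{equation}\label{harm}
h^{\rm free}_r-h^{\rm pin}_r=O(\lambda/r).
\end{equation}

Now we return to the cosine interaction. Since $\cos\phi_a\le1$, the Hessian of $S$ with respect to $f$ is at most ${\cal G}^{-1}$. For a linear form $X(f)$, put $u={\cal G}X$. Integration by parts gives $\langle X\partial_uS\rangle=X\cdot{\cal G}X$ and $\langle(\partial_uS)^2\rangle=\langle\partial_u^2S\rangle\le X\cdot{\cal G}X$. By the Schwarz inequality,
\begin{equation}\label{CR}
\langle ff^T\rangle\ge{\cal G}
\end{equation}
as matrices. In a pinned cell we may pin the winding numbers as well, which only lowers $v_b$. Eqs.~(\ref{harm}) and (\ref{CR}) then give the second bound in Eq.~(\ref{var}).

For the first bound we lower $E_{J1}$ to a value $E'$, which only raises $v_b$. We choose
$$E'=0\ \ \text{if }C_x<\lambda^{1/8}C_*,\qquad E'=\min\{E_{J1},T\lambda^{-9/8}\}\ \ \text{otherwise}.$$
This changes $\sigma^2$ by $O(\lambda^{17/16})$. To see it, compare $\Lambda_l$ at $E'$ with its value $\Lambda_\infty$ at $E_{J1}=\infty$. In the first case $\Lambda_\infty-\Lambda_l\le C_x$, so
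$$\Delta(\Lambda_l^{-1}-\Lambda_\infty^{-1})=O(C_*^{-1})\min\{1,\lambda^{1/8}/\Delta\}.$$
In the second case we may assume $E'=T\lambda^{-9/8}$. Eq.~(\ref{Lambda}) gives $\Lambda_l^{-1}-\Lambda_\infty^{-1}\le(\pi lT)^2/(e^2E'\Delta)$, so
$$\Delta(\Lambda_l^{-1}-\Lambda_\infty^{-1})=O(C_*^{-1})\min\{1,l^2\lambda^{1/8}\}.$$
Either estimate, inserted in Eq.~(\ref{Theta}), gives the stated accuracy.

From now on ${\cal G}$ refers to $E'$. The matrix ${\cal G}^{-1/2}\langle ff^T\rangle{\cal G}^{-1/2}-1$ is positive by Eq.~(\ref{CR}). Another integration by parts shows that its trace is
$$\epsilon_1=\langle f\cdot({\cal G}^{-1}f-\nabla S)\rangle=\frac{K_1}2\sum_a\big\langle\overline{f_a(f_a-\sin\phi_a)}\big\rangle,\qquad K_1=E'/T .$$
Hence $\langle ff^T\rangle\le(1+\epsilon_1){\cal G}$. If $E'=0$, then $\epsilon_1=0$.

Otherwise $C_x\ge\lambda^{1/8}C_*$. One of the quantities $C_1+C_{01}$ and $C_2+C_{02}$ is at least $C_*/2$, and so
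$$C_1+C_{01}+{\rm ser}(C_x,C_2+C_{02})\ge\lambda^{1/8}C_*/2 .$$
By Eq.~(\ref{plaq}) with the layers interchanged, $V(m_a)$, $V(f_a)$ and $V(\eta_a)$ are $O(\lambda_1)$, where $\lambda_1=\lambda^{7/8}$. Since $\bar f_a=0$, we may subtract $\sin\theta_a$ from $\sin\phi_a$ in $\epsilon_1$. We then use
$$|f_a-\sin\phi_a+\sin\theta_a|\le\pi|m_a|+|\eta_a|\,[2(1-\cos\phi_a)+\eta_a^2].$$
With ${\cal E}_a=1-\overline{\cos\phi_a}$, the H\"older inequality and Eq.~(\ref{gauss}) give
$$\epsilon_1=O(r^2)\,K_1\big(\lambda_1^2+\lambda_1\max_a\langle{\cal E}_a\rangle^{1/2}\big).$$

To bound $\langle{\cal E}_a\rangle$ we may remove all Josephson couplings except that of $a$. Let $\langle\cdot\rangle'$ be the average with this last coupling removed too. In that average $\theta_a$ is uniform on $[-\pi,\pi]$ and independent of $\eta$. Using ${\cal E}_a\le(\theta_a^2+\overline{\eta_a^2})/2$ and the Jensen inequality twice, we find
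$$\tfrac12K_1\langle{\cal E}_a\rangle\le-\ln\langle e^{-K_1{\cal E}_a/2}\rangle'=O\big(K_1\lambda_1+\ln(2+K_1)\big)=O(\lambda^{-1/4}).$$
As $K_1\le\lambda^{-9/8}$, it follows that $\epsilon_1=O(r^2\lambda^{3/16})$. Finally, $\langle m_b^2\rangle$ is exponentially small in $1/\lambda$, so $v_b=\langle\overline{f_b^2}\rangle+O(\lambda^2)$. Together with Eq.~(\ref{harm}) this proves the first bound in Eq.~(\ref{var}).

We also need the joint moments of the variables $z_b=\overline{\exp(i\eta_b)}$ in an arbitrary cell, free or pinned. For a set $N=(N_b^+,N_b^-)$ of non-negative integers, put $N_b=N_b^++N_b^-$, $|N|=\sum_bN_b$, and
$$M_N=\Big\langle\prod_bz_b^{N_b^+}(z_b^*)^{N_b^-}\Big\rangle,\qquad W_N=\frac12\sum_bN_bv_b .$$
These moments obey
\begin{equation}\label{mom}
e^{-W_N}\le M_N\le\min\{1,\;e^{-W_N}+O(\lambda^2|N|^2)\}.
\end{equation}

Indeed, $M_N$ is the average of $\langle\cos X\rangle$ over $|N|$ independent times $\tau_j$, where $X=\sum_j\pm\eta_{b_j}(\tau_j)$. Because $\bar\eta=0$, the average of $\langle X^2\rangle$ is $2W_N$. Eq.~(\ref{rsd}) and the Jensen inequality give the lower bound.

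For the upper bound put $p_b=1-|z_b|\in[0,1]$. The inequalities $|z|\ge{\rm Re}\,z$ and $|z|\le(1+|z|^2)/2$, with the Taylor bounds for the cosine, give
$$\tfrac12\overline{\eta_b^2}-O(\overline{\eta_b^4})\le p_b\le\tfrac12\overline{\eta_b^2}.$$
It remains to use $\prod_j(1-p_j)\le1-\sum_jp_j+\frac12(\sum_jp_j)^2$ and $\langle\eta_b^4\rangle=O(\lambda^2)$.

\subsection*{Local replacement by classical junctions}

Next we convert Eq.~(\ref{mom}) into a comparison of correlation functions. The comparison must be uniform in $x$ and $L$, so additive errors in $g$ are not acceptable. We will absorb all errors in the couplings.

Let $B$ be a set of at most $n$ bonds. Let $\langle\cdot\rangle_0$ be any ferromagnetic average describing the rest of the system, and put $F=\cos(\theta_{x2}-\theta_{02})$. We insert the classical weight $\exp\sum_{b\in B}y_b\cos\theta_b$ with $0\le y_b\le\bar K$, where $\bar K$ is an absolute constant. Denote the average of this weight by $Z(y)$, and the resulting expectation of $F$ by $g[y]$. Expansion in $y$ gives
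\begin{gather*}
\Gamma(y)\equiv g[y]-g[0]=\sum_Nd_N(y),\qquad d_N(y)=\frac{c_N(y)}{Z(y)}\langle F;\cos\theta_N\rangle_0,\\
c_N(y)=\prod_b\frac{(y_b/2)^{N_b}}{N_b^+!\,N_b^-!},\qquad\theta_N=\sum_b(N_b^+-N_b^-)\theta_b .
\end{gather*}
By Eq.~(\ref{gin}) {\em all terms $d_N$ are non-negative}, and $d_0=0$.

For $0\le t\le2$ we have $1\le Z(ty)\le e^{2n\bar K}$. Eq.~(\ref{conv}) therefore implies $\Gamma(ty)\le e^{4n\bar K}\,t\,\partial_t\Gamma(ty)$, and hence
\begin{equation}\label{grow}
\Gamma(t'y)\ge(t'/t)^\kappa\,\Gamma(ty),\qquad 0<t\le t'\le2,\qquad\kappa=e^{-4n\bar K}.
\end{equation}

We fix the scales
\begin{gather*}
R=\lfloor c_0|\ln\lambda|^{1/2}\rfloor,\qquad r=\lfloor R^{1/2}\rfloor,\qquad n=4(6R+1)^2,\\
N_0=\lambda^{-3/4},\qquad\delta=\lambda^{9/8},\qquad p=e^{-N_0/4}.
\end{gather*}
The absolute constant $c_0$ is so small that each of the finitely many factors $e^{O(n)}$ appearing below is less than $\lambda^{-1/32}$.

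Suppose that a number $\tilde g$ has the form $g[0]+\sum_N\mu_Nd_N(y)$. Suppose also that, with $\epsilon_2=\lambda^2e^{O(n)}$,
\begin{equation}\label{mu}
e^{-\epsilon_2}\le\mu_N\le2\,(3/2)^{|N|}\ \ \text{for all }N,\qquad
\mu_N\le e^{\epsilon_2|N|^2}\ \ \text{for }1\le|N|\le N_0 .
\end{equation}
Then, for small $\lambda$,
\begin{equation}\label{repl}
g[e^{-\delta}y]\le\tilde g\le(1-p)\,g[e^\delta y]+p\,g[2e^\delta y].
\end{equation}

The left inequality follows from $\tilde g-g[0]\ge e^{-\epsilon_2}\Gamma(y)$ and Eq.~(\ref{grow}), since $\kappa\delta\ge\epsilon_2$. For the right one we use the identity
$$t^{|N|}d_N(y)=d_N(ty)\,Z(ty)/Z(y),$$
and the bound $Z(ty)/Z(y)\le e^{(t-1)n\bar K}$ for $t\ge1$. Put $s=\epsilon_2N_0=\lambda^{5/4}e^{O(n)}$. The terms with $|N|\le N_0$ sum to at most $e^{2sn\bar K}\Gamma(e^sy)$. By Eq.~(\ref{grow}) this is at most $(1-p)\Gamma(e^\delta y)$, because $\kappa(\delta-s)\ge2sn\bar K+2p$. The remaining terms sum to at most $2(3/4)^{N_0}e^{n\bar K}\Gamma(2y)\le p\,\Gamma(2e^\delta y)$. This proves Eq.~(\ref{repl}).

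We apply Eq.~(\ref{repl}) in two situations. In the first, $B$ is the set of bonds of a free or pinned cell, and $\tilde g$ is the correlation function with this quantum cell present. Let $K=E_{J2}/T$. Integration over the internal variables of the cell yields the weight
$$w(\theta)=\sum_Nc_N(K/2)\,M_N\cos\theta_N .$$
We choose
\begin{equation}\label{y}
y_b=\tfrac12Ke^{-v_b/2},\qquad\text{so that}\quad\mu_N=M_Ne^{W_N}\,Z(y)/\langle w\rangle_0 .
\end{equation}
Eq.~(\ref{mom}) and $0\le\langle\cos\theta_N\rangle_0\le1$ give
$$0\le\langle w\rangle_0-Z(y)\le O(\lambda^2)\sum_Nc_N(K/2)|N|^2=\lambda^2e^{O(n)}.$$
Moreover $Z(y)\ge1$, and $W_N=O(\lambda|N|)$, which is less than one for $|N|\le N_0$. Thus Eq.~(\ref{mom}) implies the conditions (\ref{mu}).

In the second situation $\tilde g={\sf E}\,g[ye^u]$ is an average over random couplings $y_be^{u_b}$. We assume ${\sf E}u_b=0$ and $|u_b|=O(\lambda)$, but allow any dependence among the $u_b$. Taylor's formula gives $\ln Z(ye^u)=\ln Z(y)+\sum_b\zeta_bu_b+O(\lambda^2n^2)$, with $0\le\zeta_b\le\bar K$. Therefore
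$$\mu_N=e^{O(\lambda^2n^2)}\,{\sf E}\,e^Y,\qquad Y=\sum_b(N_b-\zeta_b)u_b .$$
The variable $Y$ has zero mean and is bounded by $Y_0=O(\lambda)(|N|+n\bar K)$. Hence $1\le{\sf E}e^Y\le\cosh Y_0\le\min\{e^{Y_0},e^{Y_0^2/2}\}$, and the conditions (\ref{mu}) hold again.

\subsection*{BKT transition for vortices}

The bonds near the boundary of a cell are not described by Eq.~(\ref{var}). To dilute their effect we choose the cells at random. Take a rectangular grid of plaquettes $z$, with spacings between $R/2$ and $R$. Around each $z$ draw the square of radius $\rho_z$, where the $\rho_z$ are independent and uniform on $\{R,\dots,2R-1\}$. Two plaquettes are put in the same cell if they belong to the same squares. The squares cover the torus, so every cell lies in one of them.

Let $B_z$ be the set of the $n$ bonds whose plaquettes are within the distance $3R$ of $z$. Each bond belongs to $O(1)$ of these sets. Put $\chi_{bz}=1$ if the distance from the plaquette of $b$ to $z$ differs from $\rho_z$ by at most $r$, and $\chi_{bz}=0$ otherwise. Then $\chi_{bz}$ vanishes outside $B_z$, and ${\sf E}\chi_{bz}=O(r/R)$. If $\chi_{bz}=0$ for all $z$, Eq.~(\ref{var}) applies to $b$. Thus, with some $t=O(\lambda)$,
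\begin{equation}\label{frames}
\pm(v_b-\sigma^2)\le\frac tr+t\sum_z\chi_{bz},
\end{equation}
where the upper sign refers to free cells and the lower sign to pinned ones.

The quantities $\lambda$ and $\sigma^2$ do not depend on $E_{J2}$, while $G$ increases with it. It is therefore enough to treat $K_c/2\le K\le2K_c$. All couplings below then stay under an absolute constant $\bar K$.

For the lower bound we fix the radii and pass to free cells by Eq.~(\ref{bracket}). We replace the cells one after another, using Eqs.~(\ref{repl}) and (\ref{y}). At every step the rest of the system is ferromagnetic. By Eq.~(\ref{frames}), $g$ is at least the correlation function of the XY model with the bond couplings
$$\tfrac12K\exp\Big\{-\frac{\sigma^2}2-\frac t{2r}-\delta-\frac t2\sum_z\chi_{bz}\Big\}.$$
This holds for every choice of the radii, so we may average over them. We do so for one $z$ at a time, by Eq.~(\ref{repl}) with $B=B_z$ and $u_b=-t(\chi_{bz}-{\sf E}\chi_{bz})/2$. Each step replaces $\chi_{bz}$ by its mean and costs a factor $e^{-\delta}$ on $B_z$. Adding the two bonds of each junction, we find that $g$ is at least the correlation function of the uniform XY model with the coupling $K_-$, where
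\begin{equation}\label{Kpm}
K_\pm=K\exp\Big\{-\frac{\sigma^2}2\pm O\Big(\frac\lambda r+\frac{\lambda r}R+\delta\Big)\Big\}
=K\exp\Big\{-\frac{\sigma^2}2\pm O\big(\lambda|\ln\lambda|^{-1/4}\big)\Big\}.
\end{equation}

For the upper bound we use pinned cells and the right inequality in Eq.~(\ref{repl}). The couplings of each cell are now doubled independently with probability $p$. Assign every cell to a square which contains it. At most $n$ cells are assigned to one $z$. By monotonicity we may instead double all couplings in $B_z$ with probability $np$, independently for different $z$ and independently of the radii. Averaging over the radii as before causes one more doubling on $B_z$, with probability $p$.

Thus $g$ is at most the disorder-averaged correlation function of a classical XY model with defects. Each $z$ is defective independently, with probability at most $(n+1)p$. A defect affects only the bonds in $B_z$, and all unaffected junctions have the coupling $K_+$.

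We must show that these rare defects do not destroy exponential decay. Assume $K_+\le K_c\exp(-\lambda|\ln\lambda|^{-1/4})$. By monotonicity we may assume equality, and then (III) gives $\ln\xi(K_+)\le\lambda^{-3/5}$ for small $\lambda$.

Recall that $G_K(x+x')\ge G_K(x)G_K(x')$. Indeed, fix the intermediate angle at zero. The product of the cosines at the two ends is then bounded below by Eq.~(\ref{gin}). The product of the sines has a non-negative average, since for given cosines their signs form an Ising ferromagnet. Together with reflection symmetry this yields $G_K(x)\le e^{-|x|/\xi(K)}$.

For the box of radius $\ell$ around $x$, define in the model with defects
$$P(\ell)=\max_x\,{\sf E}\sum_{w\in\partial\,{\rm box}}\langle x,w\rangle_{\rm box}.$$
Take $\ell_0=\lceil\exp\lambda^{-2/3}\rceil$. Distinguishing boxes with and without defects, we obtain for small $\lambda$
$$P(\ell_0)\le8\ell_0\big[e^{-\ell_0/\xi(K_+)}+O(\ell_0^2np)\big]\le\frac1{144\,\ell_0}.$$
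Let $\ell_{j+1}=2\ell_j+7R\le3\ell_j$. If $|x-x'|\ge\ell_{j+1}$, the boxes of radius $\ell_j$ around $x$ and $x'$ have independent couplings. Applying (II) at both ends gives
$${\sf E}\langle x,x'\rangle\le P(\ell_j)^2,\qquad\text{and hence}\qquad P(\ell_{j+1})\le24\,\ell_jP(\ell_j)^2 .$$
By induction $72\,\ell_jP(\ell_j)\le2^{-2^j}$, as long as $L\ge10\ell_j$. Since $\ell_j\le2^j(\ell_0+7R)$, the function $\limsup_{L\to\infty}g(x)$ decays exponentially.

Combining these two comparisons with (I) and Eq.~(\ref{Gg}), we arrive at our main result. {\em There are absolute constants $a_0$ and $\lambda_0>0$ with the following property. Let $\lambda\le\lambda_0$ and $\epsilon=a_0\lambda|\ln\lambda|^{-1/4}$. Then, for all capacitances and all $E_{J1}\ge0$,}
\begin{equation}\label{theorem}
\begin{aligned}
\frac{E_{J2}}T\,e^{-\Theta(T)/T}\ge K_ce^{\epsilon}\ \ &\Longrightarrow\ \ \liminf_{L\to\infty}G(x)\ge{\rm const}\cdot|x|^{-3}\quad(x\neq0),\\
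\frac{E_{J2}}T\,e^{-\Theta(T)/T}\le K_ce^{-\epsilon}\ \ &\Longrightarrow\ \ \limsup_{L\to\infty}G(x)\ \text{decays exponentially}.
\end{aligned}
\end{equation}

Eq.~(\ref{Lambda}) gives $|T\,d\Theta/dT|\le2\Theta$. Hence, for $T\ge T_{J0}/2$, the logarithm of the left-hand side of Eq.~(\ref{theorem}) has the derivative $-1+O(\lambda)$ with respect to $\ln T$. Solving for $T$ proves Eq.~(\ref{main}). If $C_x=O(C_*)$, or if $E_{J1}=O(T/\lambda)$, then $\Lambda_l=O(C_*)$ and $\Theta$ is of order $e^2/C_*$. In these cases the remainder is small also relative to the shift itself.

We now evaluate the shift. For $C_x=0$ one has a single array. Then $\Theta=e^2/12C_2$ if only the junction capacitance is present, and $\Theta=e^2/3C_{02}$ if only the ground capacitance is present. The familiar quasi-classical coefficients \cite{Jose1,Jose2} are therefore the exact slopes of the phase boundary.

For two layers with $C_{0\mu}\to0$ the momentum integral can be performed,
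\begin{gather}
\Theta=\frac{e^2}{2\pi^2C_2}\sum_{l=1}^\infty\frac1{l^2}\Big[1-\frac{C_x}{C_2}\,\frac{2}{\pi(4+q_l)}\,{\bf K}\Big(\frac4{4+q_l}\Big)\Big],\label{closed}\\
q_l=\frac{C_x}{C_2}+\frac{C_x}{C_1+e^2E_{J1}/(\pi lT)^2}.\nonumber
\end{gather}
Here ${\bf K}$ is the complete elliptic integral of the first kind, as a function of the modulus.

At $E_{J1}=0$, Eq.~(\ref{Theta}) reduces to the expression $e^2A/3$ of Ref.~\cite{BS}, where $A$ is the difference between the diagonal and the nearest-neighbor element of the inverse effective capacitance matrix. Eq.~(\ref{closed}) then replaces the approximate closed form given there. That form has a prefactor smaller by $4\pi$, because the Brillouin zone was replaced by a disc of unit radius. Its logarithm is also printed with a sign opposite to the one required by the limiting cases quoted in that paper.

The dependence on $E_{J1}$ is new. Eq.~(\ref{Lambda}) shows that switching on $E_{J1}$ changes $\Theta$ by $O(\lambda E_{J1}/T)\,e^2/C_*$. Thus, for $E_{J1}\ll T/\lambda$, the state of layer 1 is irrelevant at leading order. For $E_{J1}\to\infty$ that layer acts as a grounded plane. The crossover is simplest at strong coupling, $C_x\to\infty$, where Eq.~(\ref{closed}) sums to
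\begin{equation}\label{cross}
\Theta=\frac{e^2}{4(C_1+C_2)}\,\frac{\nu\coth\nu-1}{\nu^2},\qquad
\nu=\frac{\omega_p}{2T},\qquad\omega_p^2=\frac{4e^2E_{J1}}{C_1+C_2}.
\end{equation}
The shift falls from $e^2/12(C_1+C_2)$ towards zero as the plasma frequency $\omega_p$ passes the temperature.

Finally, $\Theta$ decreases with $C_x$. This agrees with the variational result of Ref.~\cite{Jose2}, and not with the statement in Ref.~\cite{BS} that the interlayer capacitance suppresses the vortex transition. By monotonicity, increasing $C_x$ cannot lower $T_J$ at any values of the parameters.

\subsection*{Summary}

We have determined the leading quantum correction to the BKT temperature for vortices in a Josephson junction array coupled capacitively to a second array. It is given by Eqs.~(\ref{Lambda})--(\ref{main}) for arbitrary capacitance ratios and an arbitrary Josephson energy of the second array, with all winding numbers included. The proof compares the quantum system from both sides with classical XY models whose couplings agree to first order in $\lambda$. The upper bound on $T_J$ relies on the correlation-length theorem of the preprint \cite{OAI}, and the lower bound does not.

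Our remainder is smaller than $e^2/C_*$ only by a power of a logarithm, although one expects it to be of relative order $\lambda$. We have not determined the behavior inside the narrow window left open by Eq.~(\ref{theorem}), or at temperatures of order $e^2/C_*$ and below. The unbinding of charges is not treated here.

\end{document}
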